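\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\congest}{\textsc{Congest}\xspace}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\parbox{0.98\textwidth}{#1}}\medskip}

\title{Constant Approximation of Minimum $k$-edge-connected\\ Spanning Subgraphs in Near-Optimal Distributed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum $k$-edge-connected spanning subgraph ($k$-ECSS) problem asks for the lightest spanning subgraph that survives any $k-1$ edge failures. For general $k$, the best sublinear algorithm known in the \congest model gives an $O(\log k\log n)$-approximation in $\tO(k(D+k\sqrt n))$ rounds, where $n$ is the number of vertices and $D$ is the diameter.

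We give a randomized \emph{constant} approximation for weighted $k$-ECSS that takes $\tO(D+\sqrt n)$ rounds for \emph{every} $k$, and $\tO(D+\sqrt{n/k})$ rounds in simple graphs. Both time bounds match known lower bounds up to polylogarithmic factors. For $k=2$ we also improve the approximation achievable in $\tO(D+\sqrt n)$ rounds from $5+\eps$ to $3+\eps$. The results rest on a distributed $(1+\eps)$-approximation for the cut relaxation, and on a proof that sampling edges independently from a fractional solution removes a constant fraction of the fractional cost that remains to be paid.
\end{abstract}

\section{Introduction}

A communication backbone should be cheap, and it should stay connected when a few links fail. The minimum weight $k$-edge-connected spanning subgraph ($k$-ECSS) problem captures both requirements. In the sequential setting it has a 2-approximation \cite{KV94,Jain01}, which is still the best known for general weights, even when $k=2$ (see \cite{HK26}). For $k=1$ it is the minimum spanning tree (MST) problem, whose complexity in the \congest model is $\widetilde\Theta(D+\sqrt n)$ \cite{KP98,DasSarma12}.

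For weighted 2-ECSS, Dory \cite{Dory18} gave the first sublinear algorithm, an $O(\log n)$-approximation in $\tO(D+\sqrt n)$ rounds. Dory and Ghaffari \cite{DG19} improved the ratio to $5+\eps$, deterministically. A 3-approximation is known, but its running time depends on the height of the MST and can be linear \cite{CD20}.

For larger $k$ the known bounds are much weaker. There is an $O(\log k)$-approximation in $O(knD)$ rounds \cite{Shadeh09}, and an $O(k\log n)$-approximation in $\tO(kn)$ rounds \cite{Dory18}. The best sublinear algorithm, by Dory and Ghaffari \cite{DG23}, gives an $O(\log k\log n)$-approximation in $\tO(k(D+k\sqrt n))$ rounds. They also show that any polynomial approximation requires $\widetilde\Omega(D+\sqrt n)$ rounds if parallel edges are allowed, and $\widetilde\Omega(D+\sqrt{n/k})$ rounds in simple graphs. Thus, no sublinear constant approximation was known even for $k=3$, and the gap between the upper and lower time bounds was polynomial in $k$.

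In this paper, we obtain a constant approximation and close this gap, for all $k$.

\subsection{Our contributions}

Our main result is the following.

\begin{theorem}\label{thm:k}
For every $k$, there is a distributed algorithm for weighted $k$-ECSS in the \congest model that w.h.p.\ computes a $100$-approximation in $\tO(D+\sqrt n)$ rounds. In simple graphs it takes $\tO(D+\sqrt{n/k})$ rounds.
\end{theorem}

The $\tO$ notation hides only factors polylogarithmic in $n$, so both bounds are tight up to such factors by \cite{DG23}. For $k=2$ we get a much smaller constant. Recall that in the \emph{tree augmentation problem} (TAP) we are given a spanning tree, and look for the lightest set of edges that makes it 2-edge-connected.

\begin{theorem}\label{thm:2}
There are distributed algorithms in the \congest model that w.h.p.\ compute a $(3+\eps)$-approximation for weighted 2-ECSS and a $(2+\eps)$-approximation for weighted TAP in $\tO((D+\sqrt n)/\eps^3)$ rounds.
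\end{theorem}

This improves the ratios $5+\eps$ and $4+\eps$ of \cite{DG19}, at the price of randomization and additional logarithmic factors in the time. Both theorems use a distributed solver for the cut relaxation. Here $\LP(F)$ is the minimum weight of a fractional augmentation of an edge set $F$ to connectivity $k$ (see Section \ref{sec:pre}). Throughout, we write $\nu=n/k$ if the graph is simple, and $\nu=n$ otherwise.

\begin{theorem}\label{thm:lp}
There is a distributed algorithm in the \congest model that, given $F\subseteq E$, w.h.p.\ computes a fractional augmentation of $F$ of weight at most $(1+\eps)\LP(F)$ in $\tO((D+\sqrt\nu)/\eps^3)$ rounds.
\end{theorem}

We do not reach the sequential ratio of 2. We return to this in Section \ref{sec:disc}.

\subsection{Additional related work}\label{sec:related}

\textbf{Solving the relaxation:} Chekuri and Quanrud \cite{CQ17} approximate the Held--Karp bound in nearly linear time by multiplicative weight updates. Chalermsook et al.\ \cite{CHN22} extend this to $k$-ECSS by truncating the weights, and Koh, Weinstein and Yingchareonthawornchai \cite{KWY25} achieve polylogarithmic depth. Our solver follows this line of work. In particular, we take from \cite{KWY25} the idea of fixing the cuts of a path from the bottom up, so that posimodularity leaves only few violated cuts at each level. The new part is the way we organize and count the cuts in a network.

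\medskip\noindent
\textbf{Minimum cuts:} We use the tree packing approach of Karger \cite{Karger00}, and a divide and conquer on Monge matrices that was introduced for minimum cuts in \cite{MN20,GMW21}. Ghaffari and Zuzic \cite{GZ22} implement such a recursion distributedly, and treat separately two paths with no edge between them, as we do. Those algorithms look for one minimum cut, while we need to count violated cuts exactly. For simple graphs we use a weighted form of the star contraction of Apers et al.\ \cite{AEG22}, which builds on \cite{GNT20}. Our random tours are related to the cycle space sampling of Pritchard and Thurimella \cite{PT11}.

\medskip\noindent
\textbf{Rounding:} Alternating between solving a relaxation and sampling from it is the iterative randomized rounding scheme of Byrka et al.\ \cite{BGRS13}. Our analysis is inspired by quasi-uniform sampling for geometric set cover \cite{Var10,CGKS12}. To the best of our knowledge, it was not known that repeated independent sampling gives a constant approximation for $k$-ECSS.

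\subsection{Preliminaries}\label{sec:pre}

\textbf{Problem definition:} The input is a $k$-edge-connected graph $G=(V,E)$ with $n$ vertices and $m\le\poly(n)$ edges, possibly parallel. The weights $w(e)$ are non-negative integers bounded by $\poly(n)$, and $\OPT$ is the minimum weight of a $k$-edge-connected spanning subgraph. A \emph{cut} is given by a set $\emptyset\ne S\subsetneq V$, and $\delta(S)$ is the set of edges with exactly one endpoint in $S$. For a vector $x$ we write $x(A)=\sum_{e\in A}x_e$ and $w\cdot x=\sum_e w(e)x_e$. A \emph{fractional augmentation} of $F\subseteq E$ is a vector $x\in[0,1]^{E\setminus F}$ such that
\[
|\delta(S)\cap F|+x(\delta(S)\setminus F)\ge k\qquad\text{for every cut } S,
\]
and $\LP(F)$ is the minimum of $w\cdot x$ over such vectors. Clearly $\LP(F)\le\OPT$. If $F$ contains all the edges of weight 0, then $\LP(F)=0$ when $F$ is $k$-edge-connected, and $\LP(F)\ge1$ otherwise.

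\medskip\noindent
\textbf{The distributed model:} In each round, $O(\log n)$ bits can be sent over each edge of $G$. A vertex initially knows $k$ and its incident edges, and should learn the part of the output on these edges. Over a BFS tree we can compute a global sum or maximum in $O(D)$ rounds, and broadcast $\ell$ messages in $O(D+\ell)$ rounds. We write w.h.p.\ for probability at least $1-n^{-c}$, where $c$ is an arbitrarily large constant. The letter $C$ denotes a sufficiently large constant, and we assume that $\eps\ge1/\poly(n)$.

\medskip\noindent
\textbf{Known facts:} We use the following three results.

\begin{fact}[\cite{Wolsey80,SW90}]\label{f:tour}
If $y\in\mathbb R^E_{\ge0}$ satisfies $y(\delta(S))\ge2$ for every cut, then there is a distribution over closed walks that visit all the vertices, in which each edge $e$ is traversed at most $\frac32y_e$ times in expectation.
\end{fact}

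\begin{fact}[\cite{Karger99}]\label{f:karger}
A graph with minimum cut $\lambda>0$ has $O(n^4)$ cuts of capacity at most $2\lambda$. If it is an unweighted multigraph and each edge is kept independently with probability $q\ge C\log n/\lambda$, then w.h.p.\ the size of every cut is between $0.98$ and $1.02$ times its expectation.
\end{fact}

\begin{fact}[\cite{TK00,Thorup07}]\label{f:pack}
Consider an unweighted multigraph with $\poly(n)$ edges and minimum cut $\lambda>0$. Build $t\ge C\lambda\log n$ spanning trees one after the other, where each is an MST with respect to the number of previous trees that contain each edge. Then every edge belongs to at most $2t/(0.95\lambda)$ of the trees.
\end{fact}

\noindent
\textbf{Computations on forests:} In a \emph{virtual graph} each node is simulated by a vertex of $G$. Each edge either joins two nodes of the same vertex or is simulated by an edge of $G$, and each edge of $G$ simulates $O(1)$ edges. The next lemma is standard.

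\begin{lemma}\label{l:forest}
Consider a virtual forest with $O(N)$ non-leaf nodes, where each node holds a value. In $\tO(D+\sqrt N)$ rounds we can root every tree, at a prescribed node if one is given, and let each node learn the product of the values on its root path under an associative operation, or in its subtree under an associative and commutative operation. This assumes that products have $\tO(1)$ bits. If they have $\beta$ bits, the time is multiplied by $\beta$.
\end{lemma}

\begin{proof}
Leaves are handled by their neighbors. The first phase of the MST algorithm of \cite{KP98} splits the rest, in $\tO(\sqrt N)$ rounds, into fragments of diameter $O(\sqrt N)$, each of which is a whole tree or has at least $\sqrt N$ nodes. Hence there are $O(\sqrt N)$ edges between fragments. We broadcast them, which lets us root all the fragments. We then compute products inside the fragments, broadcast one partial product for each edge between fragments, and finish inside the fragments.
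\end{proof}

Suppose that a virtual graph contains a given spanning forest with $O(N)$ trees and $O(N)$ non-leaf nodes. Bor\r{u}vka's algorithm completes it to a minimum spanning forest with $O(\log n)$ applications of Lemma \ref{l:forest}, since the number of non-leaf nodes stays $O(N)$. This also takes $\tO(D+\sqrt N)$ rounds.

\medskip\noindent
\textbf{Roadmap:} Section \ref{sec:over} outlines the ideas. Section \ref{sec:k} derives Theorem \ref{thm:k} from Theorem \ref{thm:lp}, which is proved in Section \ref{sec:lp}. Section \ref{sec:2} proves Theorem \ref{thm:2}, and Section \ref{sec:disc} lists open questions.

\section{Technical overview}\label{sec:over}

The algorithms of \cite{Dory18,DG23} increase the connectivity one unit at a time, and solve a set cover instance at each step. The $k$ steps cost a factor of $k$ in the time and a factor of at least $\log k$ in the approximation bound, and the greedy set cover algorithm costs another factor of $\log n$. We work instead with the relaxation of the whole problem.

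\subsection{General framework of our algorithms}

Fix a linear order of the vertices. We call a cut an \emph{interval} if one of its sides consists of consecutive vertices. Intervals are much easier to handle than general cuts. If we order the vertices by their first visit in a closed walk, then every cut that the walk crosses exactly twice is an interval. The idea common to our analysis and our solver is that, for a suitable random walk, every near-minimum cut is an interval with constant probability.

\subsection{$k$-ECSS}

We repeatedly compute a near-optimal fractional augmentation $x$, and buy each edge with probability $\min\{1,20x_e\}$. One iteration leaves many cuts deficient. However, we show that it decreases the optimum of the relaxation by a constant factor in expectation, so the total cost is a geometric sum.

To show this, we build a cheap fractional augmentation for the next iteration. The vector $\frac34x$ can fail only on near-minimum cuts that received few sampled edges. For a fixed order, we repair all such intervals by increasing a small expected fraction of $x$. The repair is \emph{fractional}, so we can average the repairs of different orders. This fixes all the cuts at once without the logarithmic loss that a union of repairs would incur. The repair is used only in the analysis.

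\subsection{Fractional $k$-ECSS}

The solver alternates between shrinking $x$ by a factor of $1+\eps$ and increasing the most cost-effective edges until all cuts are satisfied again. After a shrinking step all violated cuts are near-minimum, so $O(\log n)$ random orders capture all of them. Each order comes with a walk in the network, which we use to compute prefix sums. This allows every edge to learn exactly how many violated intervals it crosses, in time independent of $k$. In simple graphs we first contract $\tO(n/k)$ random stars, which shortens the walk.

\subsection{2-ECSS}

We augment an MST. We replace a fractional augmentation by a multiset of edges that covers every tree edge $K=O(\log n/\eps^2)$ times, and split each edge into two vertical paths. These paths can be partitioned into $K$ covers by composing permutations down the tree, and we take the lightest cover.

\section{$k$-ECSS}\label{sec:k}

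In this section, we prove Theorem \ref{thm:k} assuming Theorem \ref{thm:lp}. The algorithm maintains a set $F$, which initially consists of the edges of weight 0. It performs $O(\log n)$ iterations of the following form.

\algbox{\begin{enumerate}
\item Compute a fractional augmentation $x$ of $F$ with $w\cdot x\le1.001\,\LP(F)$.
\item Add each edge $e\notin F$ to $F$ independently with probability $\min\{1,20x_e\}$.
\end{enumerate}}

\noindent We run this procedure $O(\log n)$ times independently, and output the lightest of the resulting sets.

\subsection{The effect of one iteration}

\begin{lemma}\label{l:sample}
Let $x$ be a fractional augmentation of $F$, and let $R$ contain each edge $e\notin F$ independently with probability $\min\{1,20x_e\}$. Then $E[\LP(F\cup R)]\le0.794\,w\cdot x$.
\end{lemma}

Edges with $x_e\ge1/20$ are always in $R$. Moving them to $F$ keeps $x$ feasible and does not increase $w\cdot x$. So we assume that $x_e<1/20$ for all $e$ in $U=E\setminus F$. We call $x(A)$ the \emph{mass} of a set $A\subseteq U$.

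We first fix an order $\pi$ of the vertices, and decide which edges to increase. Let $l(e)<r(e)$ be the positions of the endpoints of $e$. Fix one linear order $\prec$ of $U$ by non-decreasing $l$, and one list of $U$ by non-decreasing $r$. Let $A_e$ be obtained from this list by keeping only the edges $e'\preceq e$. We say that $e$ is \emph{left-flagged} if $A_e$ has a contiguous sublist $I$ that contains $e$ and satisfies
\begin{equation}\label{eq:flag}
x(I)\ge\tfrac25\qquad\text{and}\qquad|I\cap R|\le\tfrac23\,x(I).
\end{equation}
We say that $e$ is \emph{right-flagged} if it is left-flagged for the reverse of $\pi$, and \emph{flagged} if it is one of the two.

\begin{claim}\label{c:rare}
For every $\pi$ and $e\in U$, the probability over $R$ that $e$ is flagged is at most $0.0174$.
\end{claim}

\begin{proof}
For $I\subseteq U$ let $M(I)=30^{-|I\cap R|}\exp(\frac{58}{3}x(I))$. This is a product of independent factors, one for each edge $f\in I$, and the expectation of the factor of $f$ is $(1-\frac{58}{3}x_f)\exp(\frac{58}{3}x_f)\le1$. Hence, if we extend $I$ one edge at a time in a fixed order, $M(I)$ is a non-negative supermartingale that starts at 1.

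Let $M_1$ be the maximum of $M$ over the contiguous sublists of $A_e$ that start at $e$, and let $M_2$ be the maximum over those that end just before $e$, including the empty list in both cases. By the maximal inequality for non-negative supermartingales, $\Pr[\ln M_i\ge z]\le\exp(-z)$ for $z\ge0$. The two variables depend on disjoint sets of edges, so they are independent. Therefore $\ln M_1+\ln M_2$ is stochastically dominated by a sum of two independent exponential variables of mean 1, and
\[
\Pr[\ln(M_1M_2)\ge z]\le(1+z)\exp(-z).
\]
If $I\ni e$ satisfies (\ref{eq:flag}), then
$\ln(M_1M_2)\ge\ln M(I)\ge(\frac{58}{3}-\frac23\ln30)\,x(I)\ge17\cdot\frac25=6.8$.
So $e$ is left-flagged with probability at most $7.8\exp(-6.8)<0.0087$. The same bound holds for right flags.
\end{proof}

We next show that an interval with few sampled edges has many flagged edges.

\begin{claim}\label{c:many}
Let $S$ be an interval of $\pi$, and let $\mu=x(\delta(S)\cap U)$. If $\mu\ge1$ and $|\delta(S)\cap R|\le\frac{4}{15}\mu$, then the flagged edges of $\delta(S)$ have mass at least $\mu/5$.
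\end{claim}

\begin{proof}
Suppose that one side of the cut occupies the positions $i,\dots,j$. The set $\delta(S)\cap U$ is the disjoint union of
\[
P=\{e\in U: l(e)<i\le r(e)\le j\}\quad\text{and}\quad P'=\{e\in U:i\le l(e)\le j<r(e)\}.
\]
For $e\in P$ let $I_e=\{e'\in P:e'\preceq e\}$. Every $e'\preceq e$ has $l(e')<i$, so $I_e$ consists of exactly those edges of $A_e$ with $i\le r(e')\le j$. Hence $I_e$ is a contiguous sublist of $A_e$ that contains $e$. If $x(I_e)\ge\frac25\mu$, then $x(I_e)\ge\frac25$ and $|I_e\cap R|\le\frac4{15}\mu\le\frac23x(I_e)$, so $e$ is flagged.

The edges of $P$ with $x(I_e)<\frac25\mu$ form a prefix of $P$ under $\prec$, and this prefix has mass less than $\frac25\mu$. By symmetry, the unflagged edges of $P'$ also have mass less than $\frac25\mu$. This leaves flagged mass at least $\mu/5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sample}]
Let $u_e=1$ for $e\in F$ and $u_e=x_e$ for $e\in U$. Apply Fact \ref{f:tour} to $y=2u/k$, and let $\pi$ be the order of first visits in the random walk. The distribution of $\pi$ does not depend on $R$. Given $R$, let $\varphi_e$ be the probability over $\pi$ that $e$ is flagged, and define
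\[
x'_e=\left(\tfrac34+\tfrac52\varphi_e\right)x_e\qquad(e\in U).
\]
Note that $x'_e<1$. By Claim \ref{c:rare}, $E[x'_e]\le(0.75+2.5\cdot0.0174)x_e\le0.794\,x_e$. It remains to show that, for every $R$, the restriction of $x'$ to $U\setminus R$ is a fractional augmentation of $F\cup R$.

Let $z_e=1$ for $e\in F\cup R$, and $z_e=x'_e$ otherwise, so that $z_e\ge x'_e$ on all of $U$. Fix a cut $S$, and write $a=|\delta(S)\cap F|$, $b=|\delta(S)\cap R|$ and $\mu=x(\delta(S)\cap U)$. Then $a+\mu=k+s$ for some $s\ge0$. We show that $z(\delta(S))\ge k$.

\emph{Case 1: $a+\frac34\mu\ge k$.} This is immediate, since $x'\ge\frac34x$.

\emph{Case 2: $b\ge\frac4{15}\mu$.} The sampled edges of the cut have mass at most $b/20$, so
\[
z(\delta(S))\ge a+b+\tfrac34\left(\mu-\tfrac{b}{20}\right)=a+\tfrac34\mu+\tfrac{77}{80}b\ge a+\mu\ge k.
\]

\emph{Case 3: $a+\frac34\mu<k$ and $b<\frac4{15}\mu$.} Here $a\le k-1$, and hence $\mu\ge1$. The number of times that the walk crosses the cut is even, is at least 2, and has expectation at most $3(1+s/k)$. So it is exactly 2 with probability at least $\frac12(1-3s/k)$. In that event $S$ is an interval of $\pi$, and Claim \ref{c:many} applies. Therefore,
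\[
\tfrac52\sum_{e\in\delta(S)\cap U}\varphi_ex_e\ \ge\ \frac52\cdot\frac{\mu}{5}\cdot\frac12\left(1-\frac{3s}{k}\right)=\frac\mu4-\frac{3\mu}{4k}\,s\ \ge\ \frac\mu4-s,
\]
where the last step uses $\frac34\mu<k$. This gives $z(\delta(S))\ge a+\frac34\mu+\frac\mu4-s=k$.
\end{proof}

\subsection{Approximation ratio and time analysis}

\begin{proof}[Proof of Theorem \ref{thm:k}]
For the analysis, replace the output of any failed call to the solver by an optimal fractional augmentation. W.h.p.\ this does not change the execution.

Let $L_t$ be the value of $\LP(F)$ after $t$ iterations of one run. Since $0.794\cdot1.001<0.795$, Lemma \ref{l:sample} gives $E[L_t]\le0.795^t\,\OPT$. The value $L_t$ is at least 1 unless $F$ is $k$-edge-connected, and $\OPT\le\poly(n)$. Hence after $O(\log n)$ iterations $F$ is $k$-edge-connected w.h.p. The expected weight of $F$ at the end of the run is at most
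\[
\sum_{t\ge0}20\cdot1.001\,E[L_t]\le\frac{20.02}{0.205}\,\OPT\le98\,\OPT.
\]
By Markov's inequality, a run has weight at most $100\,\OPT$ with probability at least $1/50$. So w.h.p.\ all the $O(\log n)$ runs are feasible and the lightest has weight at most $100\,\OPT$.

Sampling is local, and computing the weight of a run takes $O(D)$ rounds. The time is thus dominated by $O(\log^2n)$ calls to Theorem \ref{thm:lp}, which take $\tO(D+\sqrt\nu)$ rounds in total.
\end{proof}

\subsection{Remarks}

Lemma \ref{l:sample} is not specific to the distributed setting. In the sequential setting, a $(2+\eps)$-approximation is known in $\tO(m+k^2n^{1.5})$ time for constant $\eps$ \cite{CHN22}, and a 2-approximation in $\tO(km+k^4n)$ time \cite{Zhou26}. With a larger constant, we can remove the dependence on $k$ and also parallelize the algorithm.

\begin{corollary}
For every $k$, a $100$-approximation for $k$-ECSS with polynomial integer weights can be computed w.h.p.\ with $\tO(m)$ work and polylogarithmic depth.
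\end{corollary}

\begin{proof}
For constant $\eps$ and weights of polynomial ratio, the algorithm of \cite{KWY25} w.h.p.\ computes a $(1+\eps)$-approximate solution of the relaxation within these bounds. We use it in Line 1 with $\eps=10^{-4}$, giving each edge of $F$ weight $10^{-4}/m$. If $\LP(F)\ge1$, the result has weight at most $1.001\,\LP(F)$. Otherwise its weight is less than 1, and we take $x=0$.
\end{proof}

\section{Fractional $k$-ECSS}\label{sec:lp}

In this section, we prove Theorem \ref{thm:lp}. We describe the algorithm first, and analyze its approximation ratio in Section \ref{sec:lp-approx}. Section \ref{sec:order} constructs the random orders, and Section \ref{sec:impl} shows how to count violated cuts.

Edges of weight 0 can be given the value 1 for free, so we move them to $F$. Let $U=E\setminus F$ and $W=w(E)$. We assume that $\eps\le1/10$, and aim for the ratio $(1+\eps)^3$. The theorem then follows by rescaling $\eps$. Let $\eta=n^{-c}$ for a large integer constant $c$, and let $\Lambda=\ln(1/\eta)=O(\log n)$.

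The algorithm maintains a vector $x$ on $U$, which initially is all ones. \emph{After each update, every coordinate is rounded up to a multiple of $\eta$.} The \emph{capacity} $u_e$ is 1 for $e\in F$ and $\min\{1,x_e\}$ for $e\in U$. A cut is \emph{violated} if $u(\delta(S))<k$, and an edge $e\in U$ is \emph{open} if $x_e<1$. Since $G$ is $k$-edge-connected, every violated cut contains an open edge.

To \emph{clear} a family $\cC$ of at most $n^2$ cuts, we repeat the following step until no cut of $\cC$ is violated.

\algbox{\begin{enumerate}
\item[(a)] Each open edge $e$ computes the number $n_e$ of violated cuts of $\cC$ that it crosses, and its cost-effectiveness $\rho_e=n_e/w(e)$.
\item[(b)] The vertices learn the maximum cost-effectiveness $\rho$.
\item[(c)] Each open edge $e$ multiplies $x_e$ by $1+\theta_e$, where $\theta_e=\eps\rho_e/\rho$.
\end{enumerate}}

The families that we clear come from an \emph{ordered clustering}, which is a partition of $V$ into clusters numbered $1,\dots,N$. Each cluster is a star in $G$, possibly a single vertex. For $i\le j<N$, we write $[i,j]$ for the union of the clusters $i,\dots,j$. The \emph{blocks} of level $\ell$ are obtained by dividing $1,\dots,N-1$ into consecutive ranges of length $2^\ell$, where the last one may be shorter. The family $\cC_\ell$ consists of the cuts $[i,j]$ such that $\ell$ is the lowest level at which $i$ and $j$ are in the same block.

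The algorithm performs $O(\log^2n/\eps^2)$ epochs of the following form.

\algbox{\begin{enumerate}
\item Record the vector $(\min\{1,x_e\})_{e\in U}$ and its weight.
\item Divide $x$ by $1+\eps$. Let $u^0$ be the resulting capacities.
\item Clear the family of all single-vertex cuts.
\item Repeat $O(\log n)$ times: compute a random ordered clustering by applying Lemma \ref{l:order} to $u^0$, and clear $\cC_0,\cC_1,\dots,\cC_{\lceil\log_2N\rceil}$ in this order.
\end{enumerate}}

\noindent The output is the lightest recorded vector, except that we output 0 if its weight is less than 1.

\subsection{Approximation ratio analysis}\label{sec:lp-approx}

An open edge has $x_e\le1-\eta$ before it is increased, so $\eta\le x_e\le1+\eps$ at all times. After Line 2, capacities only grow until the end of the epoch.

\begin{claim}\label{c:steps}
Clearing a family takes $O(\Lambda\log n/\eps)$ steps.
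\end{claim}

\begin{proof}
During the clearing, the values $\rho_e$ do not increase and no edge becomes open. Suppose that $\rho=\rho_0$ at some point, and that $t$ steps later an open edge $e$ has $\rho_e\ge\rho_0/2$. Then $\theta_e\ge\eps/2$ in all these steps, so $\eta(1+\eps/2)^t<1$. Hence $\rho$ is halved every $O(\Lambda/\eps)$ steps. While some cut of the family is violated, $1/W\le\rho\le n^2$.
\end{proof}

An epoch therefore has $\tau=O(\Lambda\log^3n/\eps)$ updates. We choose the constant $c$ so that $\eta W\tau\le\eps^2/16$.

\begin{lemma}\label{l:potential}
Some recorded vector has weight at most $(1+\eps)^3\max\{\LP(F),1/2\}$.
\end{lemma}

\begin{proof}
Let $x^*$ be an optimal fractional augmentation, and define
\[
\Psi=\sum_{e\in U}w(e)\bigl(x_e-(1+\eps)x^*_e\ln x_e\bigr).
\]
Initially $\Psi\le W$. Since $\eta\le x_e\le1+\eps$, we always have
\begin{equation}\label{eq:psi}
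\tfrac12\,w\cdot x\le\Psi\le w\cdot x+(1+\eps)\Lambda\,\LP(F).
\end{equation}
We bound the change in $\Psi$ caused by each operation.

One rounding increases $\Psi$ by at most $\eta W$, so the roundings of an epoch contribute at most $\eps^2/16$.

Consider a clearing step, and let $E_o$ be the set of open edges. Since $\ln(1+\theta_e)\ge\theta_e/(1+\eps)$, the change is at most
\[
\sum_{e\in E_o}w(e)\theta_e(x_e-x_e^*)=\frac\eps\rho\sum_{\text{violated }S\in\cC}\bigl(x(\delta(S)\cap E_o)-x^*(\delta(S)\cap E_o)\bigr).
\]
If a violated cut $S$ has $h$ edges that are not open, then these edges have capacity 1, and so $x(\delta(S)\cap E_o)<k-h$. On the other hand, $x^*(\delta(S)\cap E_o)\ge k-h$, because $x^*\le1$. Hence the step does not increase $\Psi$.

Line 2 changes $\Psi$ by
\[
-\frac{\eps}{1+\eps}\,w\cdot x+(1+\eps)\ln(1+\eps)\,\LP(F)\le-\frac\eps{1+\eps}\bigl(w\cdot x-(1+\eps)^2\LP(F)\bigr).
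\]

Suppose that the lemma is false. Then at the beginning of every epoch $w\cdot x>(1+\eps)^3\LP(F)$ and $w\cdot x>1/2$. So Line 2 decreases $\Psi$ by at least $\eps^2(w\cdot x)/4$, and the whole epoch decreases it by at least $\eps^2(w\cdot x)/8$. By (\ref{eq:psi}), this is at least $\eps^2\Psi/(8(1+\Lambda))$. After $O(\Lambda\log W/\eps^2)$ epochs we get $\Psi<1/4$, which contradicts the lower bound in (\ref{eq:psi}).
\end{proof}

\subsection{Random orders}\label{sec:order}

\begin{lemma}\label{l:order}
Let $u\in(0,1]^E$ be a vector of multiples of $\eta$ such that every cut has capacity at least $k/(1+\eps)$. In $\tO(D+\sqrt\nu)$ rounds we can compute w.h.p.\ an ordered clustering with $N=\tO(\nu)$ clusters, and a virtual path with $O(N)$ nodes that contains a node of each cluster center, in the order of the clusters. For every violated cut with at least two vertices on each side, with probability $\Omega(1)$ one of its sides has the form $[i,j]$ with $j<N$.
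\end{lemma}

We fix such a cut $S$, and describe the construction in four steps. Each step succeeds for $S$ with constant probability, conditioned on the success of the previous ones.

\subsubsection*{(I). Contracting stars}

If $G$ is not simple, or if $k\le C\log n$, every vertex is a cluster. Otherwise, every vertex becomes a center with probability $p=C\log n/k$. Every other vertex joins a neighboring center, chosen with probability proportional to the capacity of the edge between them. Let $d(v)=u(\delta(\{v\}))\ge k/(1+\eps)$. Since $G$ is simple and $u\le1$, Chernoff bounds show that w.h.p.\ every vertex has a neighboring center and $N=O(np)$.

\begin{claim}
With probability $\Omega(1)$, no cluster is split by $S$.
\end{claim}

\begin{proof}
Let $c(v)$ be the capacity of the edges of $\delta(S)$ incident to $v$. Moving $v$ to the other side gives a cut, whose capacity is less than $k+d(v)-2c(v)$ and at least $k/(1+\eps)$. Hence $2c(v)\le d(v)+\eps k/(1+\eps)\le(1+\eps)d(v)$, and $c(v)\le0.55\,d(v)$. In addition, $\sum_vc(v)/d(v)\le2(1+\eps)\le2.2$.

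By Chernoff bounds, w.h.p.\ every $v$ has capacity at least $0.4\,p\,d(v)$ to centers on its own side, and at most $1.2\,p\,d(v)$ to all centers. Let $Y_v$ be its capacity to centers on the other side, divided by $0.4\,p\,d(v)$. Since $E[\sum_vY_v]\le5.5$, we have $\sum_vY_v\le11$ with probability at least $1/2$. Fix centers for which all these bounds hold. The other vertices choose independently, and $v$ crosses the cut with probability $q_v\le\min\{2/3,Y_v\}$. No vertex crosses with probability $\prod_v(1-q_v)\ge\exp(-2\sum_vq_v)\ge\exp(-22)$.
\end{proof}

From now on, $S$ is a cut of the \emph{cluster graph}, which is obtained by contracting the clusters. All the cuts of this graph have capacity at least $k/(1+\eps)$. By Section \ref{sec:pre}, a minimum spanning forest in it can be computed in $\tO(D+\sqrt N)$ rounds.

\subsubsection*{(II). Choosing a tree}

We view each edge $e$ of the cluster graph as $u_e/\eta$ parallel edges, and keep each of them with probability $C\eta\log n/k$. By Fact \ref{f:karger}, w.h.p.\ the resulting multigraph has minimum cut $\lambda\ge0.98\,C\log n/(1+\eps)$, and at most $1.02\,C\log n$ of its edges cross $S$. In particular, $\lambda=O(\log n)$. We build $\Theta(\log^2n)$ trees in it as in Fact \ref{f:pack}, and let $T$ be a uniformly random one. Then
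\[
E\bigl[|T\cap\delta(S)|\bigr]\le\frac{2\cdot1.02\,(1+\eps)}{0.95\cdot0.98}<2.5.
\]
Since $T$ always crosses $S$, we have $|T\cap\delta(S)|\le2$ with probability at least $1/4$.

\subsubsection*{(III). Building an Eulerian multigraph}

We sample each edge $e$ of the cluster graph with probability $1-\exp(-u_e/k)$, and compute a spanning forest $Q_0$ of the sample. Let $Q$ contain each edge of $Q_0$ independently with probability $1/2$. Let $\widehat T$ be the tree in $G$ that consists of $T$, together with the star edges that connect the endpoints of edges of $T\cup Q$ to their centers. It contains all the centers and has $O(N)$ vertices.

We root $\widehat T$, and call an edge of it \emph{odd} if the edges of $Q$ have an odd total number of endpoints below it. Lemma \ref{l:forest} finds the odd edges. The multigraph $H$ consists of $Q$, one copy of each odd edge, and two copies of each other edge of $\widehat T$. It is connected. At each vertex, the number of incident odd edges has the same parity as the degree in $Q$, so all degrees in $H$ are even.

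\begin{claim}
With probability $\Omega(1)$, exactly two edges of $H$ cross $S$.
\end{claim}

\begin{proof}
With probability at least $\exp(-1)$ no edge of $\delta(S)$ is sampled, and we condition on this. If $T\cap\delta(S)=\{t\}$, then $t$ is not odd, and only its two copies cross $S$.

Suppose that $T\cap\delta(S)=\{t,t'\}$. Removing these edges splits $T$ into parts $X,Y,Z$, where $t$ joins $X$ to $Y$ and $t'$ joins $Y$ to $Z$. Then $\delta(S)=\delta(Y)$, and the capacity between $X$ and $Z$ is
\[
\tfrac12\bigl(u(\delta(X))+u(\delta(Z))-u(\delta(Y))\bigr)\ge\frac{k}{1+\eps}-\frac k2\ge0.4k.
\]
So with probability at least $1-\exp(-0.4)$ an edge between $X$ and $Z$ is sampled. Then $Q_0$ crosses $\delta(X)$, and it can do so only with an edge between $X$ and $Z$. With probability $1/2$, the set $Q$ has an odd number of such edges. In this case both $t$ and $t'$ are odd, and they are the only edges of $H$ that cross $S$.
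\end{proof}

\subsubsection*{(IV). Finding an Euler tour}

We follow the parallel algorithm of Atallah and Vishkin \cite{AV84}. Each vertex pairs up its edges in $H$, and simulates one virtual node for each pair. The edges of $H$ connect these nodes into disjoint cycles. Each vertex of $H$ also simulates a \emph{hub}, adjacent to all its pairs. We compute an MST of this virtual graph, giving weight 0 to the edges of $H$ and weight 1 to the hub edges. The hub edges of the MST form a spanning tree on the hubs and the cycles.

If the hub of $v$ is adjacent in the MST to the pairs $(a_1,b_1),\dots,(a_s,b_s)$, then $v$ replaces them by $(b_1,a_2),\dots,(b_s,a_1)$. Consider these replacements one vertex at a time. Since the hubs and cycles form a tree, each replacement merges $s$ distinct cycles into one. At the end we have a single cycle, which is an Euler tour of $H$.

Deleting one edge of this cycle gives a virtual path with $O(N)$ nodes. Using Lemma \ref{l:forest}, each center finds its first node on the path, and the clusters are numbered in the order of these nodes. If the tour crosses $S$ exactly twice, then the clusters of each side of $S$ are cyclically consecutive. The side that does not contain cluster $N$ has the form $[i,j]$. This completes the proof of Lemma \ref{l:order}.

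\subsection{Efficient implementation}\label{sec:impl}

For the single-vertex cuts and for $\cC_0$, an edge computes $n_e$ from the capacities of the cuts around its endpoints or their clusters. It remains to implement Line (a) for $\cC_\ell$ with $\ell\ge1$.

\begin{lemma}\label{l:count}
If no cut in $\cC_0,\dots,\cC_{\ell-1}$ is violated, then all the edges can compute their values $n_e$ for $\cC_\ell$ in $\tO(D+\sqrt N)$ rounds.
\end{lemma}

We identify each cluster with its number. Every vertex knows the numbers of the clusters of its neighbors, so in $O(1)$ rounds a cluster can compute its total capacity to any given range of clusters. A \emph{scan} is a computation of prefix sums, a minimum or a broadcast, in each of a collection of disjoint ranges of clusters. A scan takes $\tO(D+\sqrt N)$ rounds, by applying Lemma \ref{l:forest} to the corresponding parts of the virtual path.

All the blocks of level $\ell$ are handled in parallel. Fix a block, with left half $I_0$ and right half $J_0$. For $i\in I_0$ and $j\in J_0$ let $f(i,j)=u(\delta([i,j]))$. We view $f$ as a matrix with rows $I_0$ and columns $J_0$, and call an entry violated if it is less than $k$. We write $u(A,B)$ for the capacity between disjoint vertex sets $A$ and $B$.

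\begin{claim}\label{c:monge}
Let $i<i'$ be rows and let $j<j'$ be columns. Then:
\begin{enumerate}
\item $f(i,j)+f(i',j')-f(i,j')-f(i',j)=2\,u([i,i'-1],[j+1,j'])\ge0$.
\item The entries $(i,j)$ and $(i',j')$ are not both violated.
\end{enumerate}
\end{claim}

\begin{proof}
Let $A=[i,j]$ and $B=[i',j']$. The first part is the identity
\[
u(\delta(A))+u(\delta(B))=u(\delta(A\cup B))+u(\delta(A\cap B))+2u(A\setminus B,B\setminus A).
\]
Each of $A\setminus B$ and $B\setminus A$ is an interval inside one half of the block, so neither is violated. By posimodularity, $u(\delta(A))+u(\delta(B))\ge u(\delta(A\setminus B))+u(\delta(B\setminus A))\ge2k$.
\end{proof}

\subsubsection*{(I). Evaluating a row or a column}

A \emph{rectangle} is a submatrix $I\times J$, where $I\subseteq I_0$ and $J\subseteq J_0$ are ranges. It is \emph{linked} if some edge of $G$ joins a cluster of $I$ to a cluster of $J$. In that case, $I$ and $J$ can find the edge of minimum id between them by a scan, and exchange a message over it with $O(1)$ scans. We treat $I_0\times J_0$ as linked, since $I_0$ and $J_0$ can communicate along the virtual path.

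Suppose that $J$ is given a row $i$ and one entry of this row in $I\times J$. Each cluster $j\in J$ other than the first computes
\[
f(i,j)-f(i,j-1)=u(\delta([j,j]))-2\,u([j,j],[i,j-1]).
\]
After $O(1)$ scans, every $j\in J$ knows $f(i,j)$. We call this \emph{evaluating} row $i$. A column is evaluated by $I$ in the same way. Thus, starting from one known entry of a rectangle, we can evaluate any row or column with $O(1)$ scans and $O(1)$ messages between $I$ and $J$. For $I_0\times J_0$, the first entry is the cut around the two adjacent clusters at the middle of the block, which these clusters compute directly.

\subsubsection*{(II). Finding all the violated entries}

We recursively \emph{report} each violated entry exactly once, starting from $I_0\times J_0$. Given a linked rectangle $I\times J$, we evaluate its middle row $i^*$, and find a column $j^*\in J$ that minimizes $f(i^*,\cdot)$. We then evaluate column $j^*$. Let $i^-$ be the last row of $I$ before $i^*$ that is violated in this column, and let $i^+$ be the first such row after $i^*$. We evaluate each of these two rows if it exists. The \emph{children} of the rectangle are
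\[
\{i\in I:i<i^*\}\times\{j\in J:j>j^*\}\qquad\text{and}\qquad\{i\in I:i>i^*\}\times\{j\in J:j<j^*\}.
\]

\begin{claim}
Every violated entry of $I\times J$ outside the children is in column $j^*$, or in one of the rows $i^-,i^*,i^+$.
\end{claim}

\begin{proof}
Let $(i,j)$ be violated, with $i<i^*$ and $j<j^*$. By the first part of Claim \ref{c:monge} and the choice of $j^*$,
\[
f(i,j^*)\le f(i,j)+f(i^*,j^*)-f(i^*,j)\le f(i,j)<k.
\]
Hence $i^-$ exists and $i\le i^-$. If $i<i^-$, then $(i,j)$ and $(i^-,j^*)$ contradict the second part of Claim \ref{c:monge}. The case $i>i^*$, $j>j^*$ is symmetric.
\end{proof}

We report the violated entries of these three rows and one column that lie outside the children. We compute one entry for each non-empty child, and check whether the child is linked. Linked children are handled recursively.

A child that is not linked is finished immediately, \emph{using the link of its parent} for the messages between its two ranges. By the first part of Claim \ref{c:monge}, in such a child $f(i,j)=a_i+b_j$ for some numbers $a_i,b_j$. We evaluate any row to find a column $j^\circ$ with minimum $b_j$. We evaluate this column to find a row $i^\circ$ with minimum $a_i$, and then evaluate that row. All the violated entries are in row $i^\circ$ or column $j^\circ$. Indeed, if $(i,j)$ is violated with $i\ne i^\circ$ and $j\ne j^\circ$, then all four entries of $\{i,i^\circ\}\times\{j,j^\circ\}$ are violated, which contradicts Claim \ref{c:monge}.

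The number of rows is halved in each recursive call. Rectangles of the same depth use disjoint ranges of clusters, and each performs $O(1)$ evaluations. So the whole recursion takes $O(\log n)$ scans.

\subsubsection*{(III). Computing cost-effectiveness}

Let $\alpha_i$ be the number of violated entries in row $i$, and let $\beta_j$ be the number in column $j$. We accumulate these counts while reporting. When we report entries of row $i$, each relevant cluster $j$ increments $\beta_j$, and their number is summed and sent to $i$. Columns are treated in the same way. With one more scan, each cluster $p$ learns
\[
h(p)=\sum_{i\le p}\alpha_i-\sum_{j<p}\beta_j,
\]
which is the number of violated intervals of $\cC_\ell$ that contain $p$. We set $h(N)=0$.

By the second part of Claim \ref{c:monge}, the violated intervals of a block form a chain under inclusion. Hence an edge between clusters $p$ and $q$ has $n_e=|h(p)-h(q)|$ if $p$ and $q$ are in the same block, and $n_e=h(p)+h(q)$ otherwise. This completes the proof of Lemma \ref{l:count}.

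\begin{proof}[Proof of Theorem \ref{thm:lp}]
We show by induction that w.h.p.\ no cut is violated at the beginning of an epoch. This holds for the first epoch. If it holds for some epoch, then every cut has capacity at least $k/(1+\eps)$ under $u^0$. So Lemma \ref{l:order} applies, and by Fact \ref{f:karger} there are $O(n^4)$ violated cuts. Line 3 fixes those with a single vertex on one side. W.h.p., each of the others is an interval in one of the $O(\log n)$ independent clusterings, and is fixed in Line 4. A cut that is not violated stays so until the end of the epoch.

Hence all the recorded vectors are fractional augmentations. If $\LP(F)\ge1$, then the output has weight at most $(1+\eps)^3\LP(F)$ by Lemma \ref{l:potential}. Otherwise $\LP(F)=0$, some recorded vector has weight less than 1, and we correctly output 0.

There are $\tO(1/\eps^2)$ epochs, each with $O(\log n)$ clusterings and, by Claim \ref{c:steps}, $\tO(1/\eps)$ clearing steps. Since the levels are cleared in increasing order, Lemma \ref{l:count} applies to every step. All numbers have $O(\log n)$ bits, so each clustering and each step takes $\tO(D+\sqrt\nu)$ rounds.
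\end{proof}

\section{2-ECSS}\label{sec:2}

In this section, we prove Theorem \ref{thm:2}. Let $k=2$, and let $T$ be a rooted spanning tree. A non-tree edge \emph{covers} the tree edges on the path between its endpoints, and a set of non-tree edges solves TAP if it covers all of $T$. Splitting edges at the lowest common ancestor (LCA) is the classical way to get a 2-approximation \cite{KT93}, and it is also used in \cite{CD20,DG19}. We show how to round the split instance distributedly with a loss of only $1+O(\eps)$.

Let $K=\lceil C\log n/\eps^2\rceil$. The algorithm is as follows.

\algbox{\begin{enumerate}
\item Compute a fractional augmentation $x$ of $T$ with $w\cdot x\le(1+\eps)\LP(T)$.
\item Each non-tree edge $e$ performs $\lceil(1+\eps)K\rceil$ independent trials with success probability $x_e$, and adds a copy of itself to a multiset for each success. Repeat this $O(\log n/\eps)$ times, and let $B$ be the lightest multiset.
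\item Replace each copy in $B$ by the two vertical paths from its endpoints to their LCA, dropping empty paths. Each path gets the full weight of the edge.
\item Color some of the paths with $K$ colors, so that each color covers $T$.
\item Output the edges that have a path in the lightest color.
\end{enumerate}}

\subsection{Efficient implementation}

A vertical path is held by its bottom vertex, which needs to know only the depth of its top. We compute LCA depths in the standard way. Call a tree edge \emph{light} if the subtree of the child is at most half as large as that of the parent. By Lemma \ref{l:forest}, each vertex learns its depth and the $O(\log n)$ light edges on its root path, with their depths. The endpoints of a non-tree edge exchange these lists, and deduce the depth of their LCA.

The main task is Line 4.

\begin{lemma}\label{l:color}
If every tree edge lies on at least $K$ of the vertical paths, then Line 4 can be performed in $\tO(K(D+\sqrt n))$ rounds.
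\end{lemma}

\begin{proof}
Order the paths by non-decreasing depth of their top, breaking ties by id. For a non-root vertex $v$ with parent $p(v)$, let $M_v$ be the list of the first $K$ paths among those whose bottom is in the subtree of $v$. At least $K$ of those paths contain the edge $\{v,p(v)\}$, and they precede all the others. So every path in $M_v$ contains this edge. All the lists are computed by one subtree computation of Lemma \ref{l:forest}, and each vertex sends its list to its children.

If a path is in $M_v$, then it is also in $M_{v'}$ for every $v'$ between $v$ and the bottom of the path, since it has fewer competitors at $v'$. Hence the vertices whose lists contain a given path, if there are any, are consecutive and start at its bottom.

Each vertex $v$ now chooses a permutation $\sigma_v$ of $\{1,\dots,K\}$. For a child of the root it is the identity. For any other $v$, it maps the index in $M_v$ of each path of $M_v\cap M_{p(v)}$ to its index in $M_{p(v)}$, and is extended arbitrarily. If $v_1,\dots,v_s=v$ is the root path of $v$ without the root, then $v$ gives the $i$th path of $M_v$ the color $\sigma_{v_1}\circ\dots\circ\sigma_{v_s}(i)$. These compositions are computed by one root path computation of Lemma \ref{l:forest}.

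A path gets the same color at a vertex and at its parent whenever it is in both lists. So each path gets at most one color, which is known to its bottom vertex. Every list $M_v$ contains all the $K$ colors, so every color covers $T$.
\end{proof}

For Line 5, we sum the weights of the $K$ colors over the BFS tree in $\tO(D+K)$ rounds. Together with Theorem \ref{thm:lp}, the total time is $\tO((D+\sqrt n)/\eps^3)$.

\subsection{Approximation ratio analysis}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The fundamental cut of a tree edge contains no other edge of $T$, so the edges that cover it have total $x$-value at least 1. By a Chernoff bound, w.h.p.\ each of the multisets in Line 2 covers every tree edge at least $K$ times. Hence Lemma \ref{l:color} applies, and the output covers $T$.

Each multiset has expected weight at most $(1+2\eps)K\,w\cdot x$. By Markov's inequality, it is within a factor of $1+\eps$ of this bound with probability at least $\eps/(1+\eps)$. So w.h.p.\ $w(B)\le(1+O(\eps))K\,\LP(T)$. The vertical paths have total weight at most $2w(B)$, and therefore the lightest color has weight at most $(2+O(\eps))\LP(T)$. Since $\LP(T)$ is a lower bound on the optimum of TAP, rescaling $\eps$ gives a $(2+\eps)$-approximation.

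For 2-ECSS, we let $T$ be an MST and add to it the augmentation. As $w(T)\le\OPT$ and $\LP(T)\le\OPT$, the total weight is at most $(3+\eps)\OPT$.
\end{proof}

\section{Discussion}\label{sec:disc}

Together with the lower bounds of \cite{DG23}, our results determine the round complexity of a constant approximation for weighted $k$-ECSS up to polylogarithmic factors. Several questions remain.

First, we were not able to obtain a $(2+\eps)$-approximation in the same time, even for $k=2$. This would essentially match the sequential algorithms. Theorem \ref{thm:lp} already gives a fractional solution of the required quality, so only the rounding is missing. The constant 100 can surely be lowered, but our analysis does not seem able to approach 2. The known sequential 2-approximations rely on minimum weight arborescence packings \cite{KV94} or on a long sequence of extreme point solutions \cite{Jain01}, and we do not know how to compute either of these quickly in a network.

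Second, some networks allow MST and minimum cut computations in much less than $\sqrt n$ rounds \cite{GZ22}. Our Euler tours may pass through a vertex many times, so our algorithm does not immediately inherit these bounds. It would be interesting to obtain them for $k$-ECSS.

Finally, our algorithms use randomness both for solving the relaxation and for rounding it. A deterministic constant approximation in $\tO(D+\sqrt n)$ rounds is known for $k=2$ \cite{DG19}, and we leave open whether one exists for every $k$.

\end{document}
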